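# Toric degenerations of Gelfand-Cetlin systems for chains of subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every completely integrable system on a projective manifold which comes from a chain of compact groups has a toric degeneration. This includes the Gelfand-Cetlin systems on all orthogonal coadjoint orbits. The degeneration can be chosen either to follow the gradient-Hamiltonian flow, or to be a one-parameter family which is smooth outside the toric fiber. For most partial flag manifolds of type A, and for all quadrics of dimension at least three, we show that it cannot have both properties.

## 1 Introduction

A coadjoint orbit $\mathcal O_\lambda$ of $U(n)$ is tied to the Gelfand-Cetlin polytope $\Delta_\lambda$ through both symplectic and algebraic geometry:

- the eigenvalues of the upper-left blocks form a completely integrable system with image $\Delta_\lambda$ [GS1], and
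- the variety $\mathcal O_\lambda$ degenerates to the toric variety of $\Delta_\lambda$ [GL, KM].

Nishinou, Nohara and Ueda [NNU1] joined these facts by proving that the integrable system itself degenerates. We use their notion in a form which makes the behavior of the flow at singular points explicit. Toric varieties are normal, and a Kähler form on a variety is locally the restriction of a smooth Kähler form on an ambient manifold. Integrable systems are continuous, and smooth on a dense open set.

**Definition 1.1.** Let $\Phi$ be a completely integrable system on a projective Kähler manifold $(X,\omega)$. A *toric degeneration* of $\Phi$ is a proper flat family of varieties $f:\mathfrak X\to B$, with a Kähler form $\widetilde\omega$ on $\mathfrak X$ and a piecewise smooth path $\gamma:[0,1]\to B$, together with the following data on the fibers $X_t=f^{-1}(\gamma(t))$:

- A continuous family of completely integrable systems $\Phi_t$, such that $(X_1,\widetilde\omega|_{X_1},\Phi_1)\cong(X,\omega,\Phi)$. The fiber $X_0$ is toric, $\widetilde\omega|_{X_0}$ is torus-invariant, and $\Phi_0$ is the moment map.
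- A continuous flow of surjections $\phi_{t,t'}:X_t\to X_{t'}$, $t\ge t'$, with $\Phi_{t'}\circ\phi_{t,t'}=\Phi_t$. Each $\phi_{t,t'}$ is a symplectomorphism over the smooth locus of $X_{t'}$.

It is *of gradient type* if the flow lines are $\widetilde\omega$-orthogonal to the fibers at their smooth points. It is *direct* if $B$ is open in $\mathbb C$, $\gamma(t)=t$, and the fibers over $B\setminus\{0\}$ are smooth.

Over a real segment in $\mathbb C$, a flow of gradient type is the gradient-Hamiltonian flow of Ruan [R].

Any chain of compact connected groups acting on $X$ gives commuting functions by Thimm's method. We call them a *Gelfand-Cetlin system* when they are completely integrable (see Section 2).

**Theorem 1.2.** *Every Gelfand-Cetlin system on a projective manifold, for any chain of groups and any invariant Kähler form, admits*

1. *a toric degeneration of gradient type, and*
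2. *a direct toric degeneration with $X_t\cong X$ for all $t\neq0$.*

*In particular, this holds for every coadjoint orbit of $SO(n)$.*

Toric degenerations were previously constructed for unitary orbits [NNU1], for quadrics [NNU2], and for the systems on $Gr(2,n)$ attached to triangulations [NU]. Carlson and Lane [CL] give a topological model for orthogonal orbits, and record the existence of an actual degeneration as open. The closest general result is due to Hilgert, Manon and Martens [HMM]. They identify the gradient-Hamiltonian flow of a horospherical degeneration, with a Kähler structure obtained by reduction from the Vinberg monoid, with a symplectic contraction, and they iterate these contractions. Theorem 1.2 provides a smooth Kähler form on the total space, allows any invariant Kähler form on $X$, and reaches the toric fiber as a uniform limit of symplectomorphisms.

The algebraic ingredient is the contraction of Popov [P], applied along a chain as in [KM] and [M]. The idea of obtaining a direct degeneration by approximating a degeneration in stages comes from [NNU1, §8], where convergence is discussed away from the singular locus. To control the singular locus we prove a uniqueness statement for limits of flow lines. Our use of a Łojasiewicz inequality follows Harada and Kaveh [HK]. See Hoffman and Lane [HL] for another treatment of flows on singular fibers.

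One would like to have (1) and (2) at once. This would exhibit $\Phi$ as one of the systems of [HK], which are defined by a single gradient-Hamiltonian flow. Our second result is that this is false, whatever family and Kähler form one chooses.

**Theorem 1.3.** *The classical Gelfand-Cetlin system on $\mathcal O_\lambda$ has no direct toric degeneration of gradient type in the following cases:*

- (A) *the group is $U(n)$, and $\lambda$ has a repeated eigenvalue which is neither the largest nor the smallest;*
- (B) *the group is $SO(n)$, and $\lambda$ is a nonzero skew-symmetric matrix with kernel of dimension at least three.*

*Such degenerations exist for all orbits of $U(n)$ if and only if $n\le3$, and for all orbits of $SO(n)$ if and only if $n\le4$.*

Case (A) covers all but $\binom n2$ of the $2^{n-1}-1$ types of partial flag manifolds. We do not decide the remaining types in general; they include the Grassmannians and the full flag manifold. An approximate version of the false statement always holds:

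**Corollary 1.4.** *The family in Theorem 1.2 (2) can be chosen with the following property. Its gradient-Hamiltonian flow has a continuous limit $g_0:X\to X_0$, and there are Hamiltonian diffeomorphisms $\chi_\tau$ of $X$ such that $\Psi\circ\chi_\tau\to\Phi$ uniformly as $\tau\to0$, where $\Psi=\Phi_0\circ g_0$. Hence a fiber of $\Phi$ is displaceable if and only if the corresponding fiber of $\Psi$ is.*

Section 2 fixes the setting, and Section 3 constructs the family. The two parts of Theorem 1.2 are proved in Sections 4 and 5. Section 6 gives a local obstruction, from which Theorem 1.3 is deduced in Section 7.

## 2 Gelfand-Cetlin systems

Let $K_1\subset\dots\subset K_m$ be compact connected Lie groups with complexifications $G_k$. Fix maximal tori $T_k\subset K_k$ and positive roots, and let $U_k\subset G_k$ be the corresponding maximal unipotent subgroups. Let $G_m$ act algebraically on a connected projective manifold $X$ of dimension $N$, and let $\omega$ be a $K_m$-invariant Kähler form. A moment map for $K_m$ restricts to moment maps $\mu_k$ for $K_k$.

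Let $\Phi^{(k)}(x)\in\mathfrak t_k^*$ be the dominant element in the coadjoint orbit of $\mu_k(x)$, and put
$$\Phi=(\Phi^{(1)},\dots,\Phi^{(m)}).$$
On a dense open set, the components of $\Phi$ are locally smooth functions of $\mu_m$, and they Poisson commute [GS1, GS2]. We call $\Phi$ a *Gelfand-Cetlin system* if it has rank $N$ on a dense open set, and we assume this from now on. The image will turn out to be an $N$-dimensional polytope.

**Example 2.1.** The *classical* systems are obtained on coadjoint orbits of $U(n)$ or $SO(n)$ from $K_k=U(k)$ or $SO(k)$, $k<n$. The components of $\Phi^{(k)}$ are the eigenvalues $\lambda^{(k)}_i$ of the upper-left block $x^{(k)}$. In the orthogonal case one takes the $\lfloor k/2\rfloor$ largest eigenvalues of $\sqrt{-1}x^{(k)}$, and for even $k$ the last one is given the sign of the Pfaffian. The image $\Delta_\lambda$ is defined by the interlacing inequalities.

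**Lemma 2.2.** *We have $H^1(X;\mathbb R)=0$, and $[\omega]=\sum_{i=1}^r a_ic_1(A_i)$ with $a_i>0$ and $A_i$ ample and $G_m$-linearized.*

*Proof.* At a general point, the Hamiltonian vector fields of $\Phi$ span a Lagrangian subspace tangent to the $K_m$-orbit. So $G_m$ has an open orbit, and $X$ is unirational. Hence $h^{1,0}=h^{2,0}=0$, and the Kähler cone is spanned by ample classes. Every line bundle has a power which can be linearized. ∎

## 3 Degeneration in stages

Let $S_k$ be a second copy of $T_k$. On a $K_m$-module, let $S_k$ act on the $K_k$-isotypic component of highest weight $\sigma$ by the character $\sigma$. This action commutes with $K_k$, hence with $S_l$ for $l\le k$. We obtain an action of $\mathbb T=S_1\times\dots\times S_m$.

Let $h_k$ be the sum of the positive coroots of $K_k$, regarded as a cocharacter of $S_k$. For $\mathbf t\in(\mathbb C^*)^m$, put $h(\mathbf t)=\prod h_k(t_k)\in\mathbb T^{\mathbb C}$.

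**Theorem 3.1** (Popov [P]; see also [T]). *Let a connected reductive group $G$ act rationally on a finitely generated normal domain $A$. Define $\operatorname{gr}A$ by retaining, in the product of the isotypic components of highest weights $\sigma$ and $\sigma'$, only the component of highest weight $\sigma+\sigma'$. Then $\operatorname{gr}A$ is a finitely generated normal domain, and each $G$-orbit in $\operatorname{Spec}\operatorname{gr}A$ contains a point fixed by a given maximal unipotent subgroup.*

**Proposition 3.2.** *There are unitary $K_m$-modules $V_j$, numbers $c_j>0$, and a flat family $\mathfrak X\subset\mathbb P\times\mathbb C^m$ of normal irreducible subvarieties $X_{\mathbf t}$ of $\mathbb P=\prod_j\mathbb P(V_j)$ with the following properties.*

1. *$X_{(1,\dots,1)}=X$, and $\omega_{\mathbb P}=\sum c_j\omega_{\mathrm{FS},j}$ restricts to the class $[\omega]$. Moreover $h(\mathbf s)X_{\mathbf t}=X_{\mathbf s\mathbf t}$.*
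2. *$X_{\mathbf t}$ is $G_k$-invariant if $t_1=\dots=t_{k-1}=1$, and $S_k^{\mathbb C}$-invariant if $t_k=0$.*
3. *If both conditions in (2) hold, then $X_{\mathbf t}$ lies in $Z_k=K_k\cdot\prod_j\mathbb P(V_j^{U_k})$.*

*Proof.* The ring
$$R=\bigoplus_{d\in\mathbb N^r}R_d,\qquad R_d=H^0(X,A_1^{d_1}\otimes\dots\otimes A_r^{d_r}),$$
is a finitely generated normal domain. For a weight $\sigma=(\sigma_1,\dots,\sigma_m)$ of $\mathbb T$, let $R^\sigma\subset R$ be the summand dual to the $\sigma$-weight spaces of the modules $R_d^*$. If $R^\sigma R^{\sigma'}$ has a component in $R^{\sigma''}$, then $\sigma_k+\sigma'_k-\sigma''_k$ is a sum of positive roots of $K_k$. Its pairing $e_k$ with $h_k$ is nonnegative, and vanishes only if $\sigma_k''=\sigma_k+\sigma'_k$. Multiplying this component by $\prod t_k^{e_k}$ defines the Rees algebra $\mathcal R$ on the free module $R\otimes\mathbb C[t_1,\dots,t_m]$. Let $R(\mathbf t)$ be its fibers.

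The element $h(\mathbf s)$ identifies $R(\mathbf s\mathbf t)$ with $R(\mathbf t)$. The groups in (2) act by automorphisms of $R(\mathbf t)$ under the stated conditions. When $t_1=\dots=t_{k-1}=1$, changing $t_k$ from $1$ to $0$ is the operation $\operatorname{gr}$ for $G_k$. Applying Theorem 3.1 in decreasing order of $k$, we see that every $R(\mathbf t)$ is a finitely generated normal domain. Homogeneous generators of $R(0)$ generate $\mathcal R$ over $\mathbb C[t_1,\dots,t_m]$, by induction on $\sum\langle h_k,\sigma_k\rangle$.

Subsets of the degrees of these generators span finitely many rational cones in $\mathbb R^r$. So we can write $(a_1,\dots,a_r)=\sum c_j\delta_j$, where $c_j>0$ and each $\delta_j\in\mathbb Z_{>0}^r$ lies in exactly the same cones as $(a_1,\dots,a_r)$. The characters $\delta_j$ of $(\mathbb C^*)^r$ then have the same semistable locus in $\operatorname{Spec}\mathcal R$. Its quotient
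$$\mathfrak X=\operatorname{Proj}\bigoplus_{n\ge0}\mathcal R_{n\delta_j}$$
is independent of $j$ and flat over $\mathbb C^m$. After replacing the $\delta_j$ by multiples, these algebras are generated in degree one. We embed $\mathfrak X$ using $V_j=R_{\delta_j}^*$.

Now (1) and (2) hold by construction. Statement (3) follows from Theorem 3.1 and the decomposition $G_k=K_kT_k^{\mathbb C}U_k$. ∎

We extend $\mu_k$ and $\Phi^{(k)}$ to $\mathbb P$ using the standard moment maps of $\omega_{\mathbb P}$, and write $\nu=(\nu^{(1)},\dots,\nu^{(m)})$ for that of $\mathbb T$. The actions of $S_k$ and $T_k$ agree on $V_j^{U_k}$, and root vectors contribute nothing to $\mu_k$ there. Since $\nu^{(k)}$ is $K_k$-invariant and dominant,
$$\Phi^{(k)}=\nu^{(k)}\quad\text{on }Z_k.\tag{3.1}$$

Let $\eta(y)$ denote the vector field generated by a Lie algebra element $\eta$, and let $\perp$ denote the component normal to $X_{\mathbf t}$ in $\mathbb P$.

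**Lemma 3.3.** *There are $C,\theta>0$ such that*
$$|\eta(y)^\perp|\le C|\eta|\,t_k^{\theta}\prod_{l<k}t_l^{-C}$$
*for all $\mathbf t\in(0,1]^m$, $y\in X_{\mathbf t}$ and $\eta\in\operatorname{Lie}S_k^{\mathbb C}$.*

*Proof.* Assume first that $t_l=1$ for $l<k$. The part of $\mathfrak X$ over this face of $[0,1]^m$ is compact and semialgebraic, and $\operatorname{dist}(y,Z_k)$ vanishes on it wherever $t_k$ does. The Łojasiewicz inequality gives $\operatorname{dist}(y,Z_k)\le Ct_k^\theta$.

Write a nearest point of $Z_k$ as $gy'$, with $g\in K_k$ and $y'\in\prod\mathbb P(V_j^{U_k})$. Let $\eta'\in\operatorname{Lie}T_k^{\mathbb C}$ correspond to $\eta$. The vector fields of $\eta$ and $\operatorname{Ad}_g\eta'$ agree at $gy'$, and their Lipschitz constants are $O(|\eta|)$. The second field is tangent to $X_{\mathbf t}$, so the estimate follows.

In general, apply $\prod_{l<k}h_l(t_l)$. This automorphism of $\mathbb P$ preserves the field of $\eta$, and its derivative is bounded by $\prod_{l<k}t_l^{-C}$. ∎

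## 4 Gradient-Hamiltonian flows

We assume that $\omega=\omega_{\mathbb P}|_X$ until this is removed in Section 5, and we give $\mathbb P\times\mathbb C^m$ the product Kähler form. The horizontal lift of $\partial/\partial t_k$ over $(0,1]^m$ then has $\mathbb P$-component $t_k^{-1}h_k(y)^\perp$. Parallel transport preserves the symplectic forms of the fibers.

Let $X_{k,t}$ be the fiber over $(1,\dots,1,t,0,\dots,0)$, with $t$ in the $k$-th place. Then $X_{m,1}=X$ and $X_{k,0}=X_{k-1,1}$, and we put $X_0=X_{1,0}$. The group
$$H_k=K_k\times S_{k+1}\times\dots\times S_m$$
acts on $X_{k,t}$ and commutes with $h_k$. Define
$$F_k=(\Phi^{(1)},\dots,\Phi^{(k)},\nu^{(k+1)},\dots,\nu^{(m)}),\qquad 0\le k\le m.$$
By (3.1), $F_k=F_{k-1}$ on $X_{k,0}$.

A *$k$-trajectory* is a locally Lipschitz curve $y(t)\in X_{k,t}$, defined on an interval in $(0,1]$, whose velocity is almost everywhere orthogonal to the $H_k^{\mathbb C}$-orbit of $y(t)$. The gradients of the components of the moment map of $H_k$ are tangent to these orbits. So this moment map, and hence $F_k$, is constant along $k$-trajectories.

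We construct trajectories as limits from smooth fibers. Choose positive integers $n_k$ with $\theta n_k\ge1+C\sum_{l<k}n_l$, and put $\mathbf t(\tau)=(\tau^{n_1},\dots,\tau^{n_m})$. For $0<\tau\le1$, let $\Gamma_\tau$ be the path from $(1,\dots,1)$ to $\mathbf t(\tau)$ which decreases first $t_m$, then $t_{m-1}$, and so on. Its *$k$-th leg* is the segment on which $t_k$ varies. Over this leg, Lemma 3.3 gives
$$|\dot y|\le C't_k^{\theta-1},\qquad |\eta(y)^\perp|\le C|\eta|\tau\quad(\eta\in\operatorname{Lie}S_l^{\mathbb C},\ l>k)\tag{4.1}$$
for every horizontal lift $y$.

Let $\mathcal T_k$ be the set of continuous curves $[0,1]\to\mathbb P$ which are $k$-trajectories on $(0,1]$ and satisfy $|\dot y|\le C't^{\theta-1}$. We give it the uniform topology.

**Lemma 4.1.** *Let $\tau_i\to0$, and let $y_i$ be horizontal lifts of the $k$-th legs of $\Gamma_{\tau_i}$, extended to $[0,1]$ by constants. Then a subsequence converges uniformly to an element of $\mathcal T_k$. The space $\mathcal T_k$ is compact, and each evaluation map $\mathrm{ev}_t:\mathcal T_k\to X_{k,t}$ is surjective.*

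*Proof.* The function $t^{\theta-1}$ is integrable, so the Arzelà-Ascoli theorem gives a uniform limit $y$, with $y(t)\in X_{k,t}$. The velocities converge weakly on compact subintervals of $(0,1]$. The product $\langle\dot y_i,\eta(y_i)\rangle$ vanishes for $\eta\in\operatorname{Lie}G_k$. By (4.1), it tends to zero locally uniformly for $\eta\in\operatorname{Lie}S_l^{\mathbb C}$, $l>k$. Hence $y\in\mathcal T_k$. Compactness follows in the same way.

A flat morphism is open. So any point of $X_{k,t}$ is a limit of points lying over the $k$-th legs, and the lifts through these points give surjectivity. ∎

**Lemma 4.2.** *The variety $X_0$ is toric for a quotient of $\mathbb T$. For $t>0$, two points of $X_{k,t}$ with the same value of the moment map of $H_k$ lie in one $H_k$-orbit.*

*Proof.* Following elements of $\mathcal T_m,\dots,\mathcal T_1$ in turn shows that $\Phi(X)=\nu(X_0)$. So $\nu(X_0)$ has dimension $N$, and the quotient of $\mathbb T$ acting effectively on $X_0$ has dimension at least $N$. An effective torus action is generically free. Hence $\mathbb T^{\mathbb C}$ has an open orbit in $X_0$.

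The spaces $R_{n\delta_1}\cap R^\sigma$ are therefore at most one-dimensional. Isomorphic $H_k$-submodules have the same $\mathbb T$-weights, so each $R_{n\delta_1}$ is a multiplicity-free $H_k$-module. A rational function on $X_{k,t}$ which is invariant under a Borel subgroup of $H_k^{\mathbb C}$ is a ratio of two eigenvectors of the same degree and weight, and is thus constant. By Rosenlicht's theorem, the Borel subgroup has a dense orbit.

Let $y,y'$ have moment value $\xi$, and let $\mathcal O_{-\xi}$ be the coadjoint orbit of $-\xi$ under $H_k$. By the above, $H_k^{\mathbb C}$ has a dense orbit in $X_{k,t}\times\mathcal O_{-\xi}$. Thus $(y,-\xi)$ and $(y',-\xi)$ are zeros of the moment map of $\mathbb P\times\mathcal O_{-\xi}$ lying in one orbit closure. On a compact Kähler manifold, the closure of an orbit of the complexified group meets the zero level in at most one orbit of the compact group [Ki, §7]. ∎

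**Lemma 4.3.** *Along a $k$-trajectory, $h_k(t)^{-1}y(t)$ stays in one $H_k^{\mathbb C}$-orbit. Two $k$-trajectories which agree at some $t_0>0$ agree on their common domain.*

*Proof.* Let $O$ be the orbit with $y(t_0)\in h_k(t_0)O$. The submanifolds $O_t=h_k(t)O$ form a smooth family. The conditions $\bar y(t)\in O_t$ and $\dot{\bar y}\perp O_t$ define a smooth ordinary differential equation on this family.

Its local solution with $\bar y(t_0)=y(t_0)$ is a $k$-trajectory, so $\bar y(t)$ and $y(t)$ have the same moment value. By Lemma 4.2, $y(t)\in O_t$ near $t_0$. Thus $y$ solves the same equation, and $y=\bar y$ near $t_0$. Both claims follow by connectedness. ∎

*Proof of Theorem 1.2 (1) when $\omega=\omega_{\mathbb P}|_X$.* For $t>0$, the map $\mathrm{ev}_t$ is a continuous bijection between compact spaces. So the maps $\mathrm{ev}_{t'}\circ\mathrm{ev}_t^{-1}$ form a continuous flow of surjections, and this flow preserves $F_k$.

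By flatness, the family $X_{k,t}$, $0\le t\le1$, is a submersion at the smooth points of its fibers. The horizontal curves there are $k$-trajectories, so they coincide with our flow lines. A flow line ending at a smooth point of $X_{k,0}$ lies in the smooth locus for small $t$. By Lemma 4.3, a flow line which lies in the smooth locus for one $t>0$ does so for all $t>0$. Hence the flow is of gradient type, and is a symplectomorphism over the smooth locus.

Now concatenate the stages $k=m,\dots,1$. The maps $F_k$ fit together continuously, from $\Phi$ on $X$ to $\nu$ on $X_0$. The preimage in $X$ of the open torus orbit contains every point where $\Phi$ has rank $N$, so it is dense. By surjectivity, the preimage of this orbit is dense in every fiber. It is symplectomorphic to the orbit, so $F_k$ is completely integrable on $X_{k,t}$. ∎

## 5 A direct degeneration

Let $\psi_0:X\to X_0$ be the composite of the flows in Section 4. For $0<\tau\le1$, let $\psi_\tau:X\to X_{\mathbf t(\tau)}$ be parallel transport along $\Gamma_\tau$. It is a symplectomorphism depending smoothly on $\tau$, and $\psi_1=\mathrm{id}$.

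**Lemma 5.1.** *The map $(x,\tau)\mapsto\psi_\tau(x)$ is continuous on $X\times[0,1]$.*

*Proof.* Let $x_i\to x$ and $\tau_i\to0$ with $\tau_i>0$. Consider the lifts of $\Gamma_{\tau_i}$ starting at $x_i$. By Lemma 4.1, any subsequence has a further subsequence along which their legs converge to elements of $\mathcal T_m,\dots,\mathcal T_1$. The first of these starts at $x$, and each of the others starts where the previous one ends. Lemma 4.3 gives $\psi_{\tau_i}(x_i)\to\psi_0(x)$. ∎

*End of the proof of Theorem 1.2.* Pull $\mathfrak X$ back to $\mathbb C$ by $\tau\mapsto\mathbf t(\tau)$, and add the standard form of $\mathbb C$ to the pulled-back Kähler form. Use the flow $\psi_{\tau'}\circ\psi_\tau^{-1}$ and the systems $\Phi\circ\psi_\tau^{-1}$, with $\nu$ on $X_0$. By Lemma 5.1, the total space over $[0,1]$ is a topological quotient of $X\times[0,1]$, so all these data are continuous. This proves (2) when $\omega=\omega_{\mathbb P}|_X$.

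In general, write $\omega=\omega_{\mathbb P}|_X+dd^c\varphi$ with $\varphi$ invariant. Trivialize $\mathfrak X$ near $(1,\dots,1)$ by $h(\mathbf t)$. Take a bump function $0\le\varrho(\mathbf t)\le1$ with small support and with value $1$ at this point, and put
$$\widetilde\omega=\omega_{\mathbb P}+dd^c(\varrho\varphi)+c\,\omega_{\mathbb C^m}.$$
On the fibers over the support, this form is close to a convex combination of $\omega_{\mathbb P}|_X$ and $\omega$. So it is Kähler for large $c$, and it restricts to $\omega$ on $X$.

Parallel transport from $X$ to $X_{m,1/2}$ is a $K_m$-equivariant symplectomorphism. It therefore carries $\Phi$ to $F_m$, up to a translation. For small $\tau$, the rest of $\Gamma_\tau$ misses the support of $\varrho$. The proofs of (1) and (2) now apply with the first stage starting at $t_m=1/2$. ∎

*Proof of Corollary 1.4.* Let $g_\tau:X\to X_{\mathbf t(\tau)}$ be the gradient-Hamiltonian flow of the pulled-back family. For small $\tau$ its velocity is $\tau^{-1}\sum n_kh_k(y)^\perp$, which is bounded by Lemma 3.3 and the choice of the $n_k$. So $g_\tau$ converges uniformly to a map $g_0$.

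The symplectic isotopy $\chi_\tau=g_\tau^{-1}\circ\psi_\tau$ is Hamiltonian by Lemma 2.2. The map $g_0\circ\chi_\tau$ is within $O(\tau)$ of $\psi_\tau$, so it converges uniformly to $\psi_0$. Hence $\Psi\circ\chi_\tau\to\Phi$. Consequently $\chi_\tau^{\pm1}$ moves a fiber of either system into any given neighborhood of the corresponding fiber of the other. ∎

## 6 A local obstruction

Suppose that we are given a direct toric degeneration of gradient type, with fibers of dimension $N$. In this section and the next, $\psi_t=\phi_{1,t}:X\to X_t$ denotes its flow.

**Proposition 6.1.** *Let $p\in X_0$ and $L=\psi_0^{-1}(p)$. The following conditions cannot all hold.*

- (a) *The germ $(X_0,p)$ is isomorphic to the germ at the origin of*
$$Q=\{(z,w)\in\mathbb C^{d+1}\times\mathbb C^{N-d}\mid q(z)=0\},$$
*where $q$ is a nondegenerate quadratic form and $d\ge2$.*
- (b) *$L$ is a closed topological manifold of dimension greater than $d$.*
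- (c) *For each open set $U\subset X$ meeting $L$, there is $c>0$ such that $\operatorname{Vol}(\psi_0(U)\cap B_\rho(p))\ge c\rho^{2N}$ for all small $\rho$.*

We rescale $X_t$ at the largest scale on which it differs from the cone, as one does for minimal bubbles of Kähler-Einstein metrics [S]. Condition (c) will confine $L$ to this scale, where there is too little topology to carry it. The proof has four steps.

**Step 1.** *The rescaled flow converges to the normal motion of a family of quadrics.*

A flat deformation of a hypersurface is a hypersurface. So near $p$ we have
$$\mathfrak X=\{P(y,t)=0\},\qquad y=(z,w),\qquad P(y,0)=q(z).$$
Extend $\widetilde\omega$ to a Kähler form near $0\in\mathbb C^{N+1}\times\mathbb C$. Let $(b(y,t),1)$ be the vector field orthogonal to the slices $\mathbb C^{N+1}\times\{t\}$. Let $\mathbf n$ be the vector with $\langle\,\cdot\,,\mathbf n\rangle=\partial_yP$ for the Hermitian metric of the slice. Along a flow line, $\dot y-b$ is normal to $X_t$, so that
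$$\dot y=b-\frac{\partial_tP+\partial_yP(b)}{|\mathbf n|^2}\,\mathbf n.\tag{6.1}$$

Let $y_0(t)$ be the integral curve of $b$ with $y_0(0)=0$, and put
$$\kappa=\min\Bigl\{\tfrac12\operatorname{ord}_{t=0}P(y_0(t),t),\ \operatorname{ord}_{t=0}\partial_yP(y_0(t),t)\Bigr\}.$$
The fibers over $t\ne0$ are smooth, so a power of $t$ lies in the ideal $(P,\partial_yP)$. Hence $\kappa$ is finite, and it is a positive element of $\frac12\mathbb Z$.

Translate $y$ by the Taylor polynomial of $y_0$ of degree $2\kappa$. In the new holomorphic coordinates, $|b|=O(|y|+t^\kappa)$ and
$$P=q(z)+t^\kappa\beta(y)+t^{2\kappa}\alpha+E(y,t),\qquad(\alpha,\beta)\neq0.$$
Here $\alpha$ is a constant and $\beta$ is linear, with $\beta=0$ unless $\kappa$ is an integer. The remainder $E$ lies in the ideal generated by $t^{2\kappa+1}$, $t^{\lfloor\kappa\rfloor+1}y_i$ and $ty_iy_j$. If $|y|$ and $t^\kappa$ are $O(\rho)$, then
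$$E=O(t^{1/2}\rho^2),\qquad\partial_yE=O(t^{1/2}\rho),\qquad\partial_tE=O(t^{-1/2}\rho^2).$$

From now on, lengths in $\mathbb C^{N+1}$ refer to the constant metric equal to the slice metric at the origin. Put
$$\xi=y/\rho,\qquad s=t^\kappa/\rho,\qquad\widehat P(\xi,s)=q(\xi)+s\beta(\xi)+s^2\alpha,$$
where $q$ is regarded as a form on $\mathbb C^{N+1}$. On compact sets where $\partial_\xi\widehat P\ne0$, equation (6.1) becomes, as $\rho\to0$,
$$\frac{d\xi}{ds}=V(\xi,s)+o(1)+O(t^{-1/2})\frac{dt}{ds}.\tag{6.2}$$
Here $V$ is the smooth field giving the normal velocity of the level sets of $\widehat P(\cdot,s)$. The integral of the error terms over a bounded interval $[0,s_1]$ tends to zero with $\rho$.

**Step 2.** *Let $\Sigma=\{\widehat P(\cdot,1)=0\}$. There are $M>0$ and a closed subset $Q'\subset Q$ of measure zero with the following properties.*

- (i) *$\Sigma$ is smooth along $D=\Sigma\cap\{|Y|\le M\}$ and transverse to $\{|Y|=M\}$, and $H_i(D;\mathbb Z/2)=0$ for $i>d$.*
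- (ii) *Each solution of $d\xi/ds=V$ with $\xi(0)\in Q\setminus Q'$ exists in $\{\partial_\xi\widehat P\ne0\}$ for all $s\ge0$, and satisfies $|\xi(s)|<Ms$ for large $s$.*

For $s>0$, the point $Y=\xi/s$ lies on $\Sigma$. Since $d\xi/ds$ is normal to $\Sigma$,
$$s\,\frac{dY}{ds}=-Y^{\top},\tag{6.3}$$
where $\top$ denotes the tangential component. This is the downward gradient flow of $|Y|^2/2$ in the time $\log s$. The function $|Y|^2$ is semialgebraic, so it has finitely many critical values on the smooth locus of $\Sigma$.

Suppose that $\Sigma$ is smooth. If $\beta$ involves $w$, then $\Sigma\cong\mathbb C^N$. Otherwise $\Sigma$ is the product of a smooth affine quadric with $\mathbb C^{N-d}$, and is homotopy equivalent to $S^d$. Take $M^2$ above all critical values, and let $Q'=\{z=0\}$. Then $D$ is a deformation retract of $\Sigma$, and (ii) follows from (6.3).

Suppose that $\Sigma$ is singular. Completing the square gives $\widehat P(\xi,s)=q(\xi-sv)$ for some $v\ne0$, which we take orthogonal to $\{z=0\}$. The singular locus of $\Sigma$ is at distance $|v|$ from the origin. Choose $M<|v|$ so that there is no critical value in $[M^2,|v|^2)$. The set $D$ deformation retracts onto its intersection with $\{z=0\}^\perp$. This is a Stein domain of complex dimension $d$, so (i) follows from the Andreotti-Frankel theorem.

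To prove (ii) in this case, let $Q'=\{\xi\in Q\mid\operatorname{Im}\langle\xi,v\rangle=0\}$. It has measure zero, since $Q$ is irreducible and spans $\mathbb C^{N+1}$. The point $\zeta=\xi-sv\in Q$ satisfies $\zeta'=-v^\top$. Hence $\varphi=\langle\zeta,v\rangle$ satisfies $\varphi'=-|v^\top|^2$, and $c=\operatorname{Im}\varphi$ is a nonzero constant. So $\zeta$ stays away from $\{z=0\}$ and has bounded speed, and it exists for all $s\geq 0$.

Put $r=|\zeta|$. The vector $\zeta$ is tangent to the cone $Q$, so $rr'=-\operatorname{Re}\varphi$ and
$$rr''+(r')^2=|v^\top|^2\ge\frac{|\varphi|^2}{r^2}=(r')^2+\frac{c^2}{r^2}.$$
Thus $r''\ge c^2/r^3$. If $r'\le0$ for all $s$, then $r$ is bounded and $r''$ has a positive lower bound, which is absurd. So $r'$ increases to a limit $r_\infty>0$. Therefore
$$|Y|^2=s^{-2}\bigl(r^2-2srr'+s^2|v|^2\bigr)\longrightarrow|v|^2-r_\infty^2<|v|^2.$$
By (6.3) and the choice of $M$, we eventually have $|Y|<M$.

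**Step 3.** *Put $D_t=X_t\cap\{|y|\le Mt^\kappa\}$. For small $t>0$, the set $D_t$ is diffeomorphic to $D$ and contains $\psi_t(L)$.*

The first claim follows from (i), since $t^{-2\kappa}P(t^\kappa Y,t)\to\widehat P(Y,1)$ with all derivatives.

At a boundary point of $D_t$, apply (6.2) with $\rho=t^\kappa$ and $s=1$. This gives
$$\frac{d}{ds}|\xi/s|^2=-2|Y^\top|^2+o(1)$$
for a nearby point $Y\in\partial D$. By transversality, the right-hand side is negative for $t$ below some $t_0>0$. Hence a flow line which lies in $D_{t_1}$ at a time $t_1\in(0,t_0]$ lies in $D_t$ for all $t\in[t_1,t_0]$.

Let $U$ be an open set meeting $L$. By (c), the sets $\rho^{-1}(\psi_0(U)\cap B_\rho(p))$ lie in a bounded part of $Q$ and have volumes bounded below. So for small $\rho$ they all meet a fixed compact subset of $Q\setminus Q'$. We obtain $\rho_i\to0$ and $x_i\in U$ with $\psi_0(x_i)/\rho_i\to\xi_0\in Q\setminus Q'$.

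By (ii), the model solution starting at $\xi_0$ satisfies $|\xi(s_1)|<Ms_1$ for some $s_1$. By (6.2) and Gronwall's inequality, the rescaled flow lines of the $x_i$ converge to this solution on $[0,s_1]$. So for large $i$ they lie in $D_{t_i}$ at the times $t_i=(\rho_is_1)^{1/\kappa}$, which tend to zero.

It follows that $U$ meets $\psi_t^{-1}(D_t)$ for every $t\in(0,t_0]$. This set is closed and $U$ is arbitrary, so it contains $L$.

**Step 4.** *The conclusion of Step 3 contradicts (b).*

Being a compact topological manifold, $L$ is a retract of a neighborhood $W\subset X$. The sets $D_t$ shrink to $p$, and $\psi$ is continuous on the compact space $X\times[0,1]$. So for small $t$,
$$L\subset\psi_t^{-1}(D_t)\subset W.$$
The identity of $H_{\dim L}(L;\mathbb Z/2)\ne0$ then factors through $H_{\dim L}(D;\mathbb Z/2)=0$. This proves Proposition 6.1. ∎

## 7 Lagrangian faces of Gelfand-Cetlin polytopes

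We now consider the classical systems. The $N$ non-constant entries $\lambda_i^{(k)}$ are Lipschitz and semialgebraic. They generate an effective action of the standard $N$-torus on $\Phi^{-1}(\operatorname{Int}\Delta_\lambda)$, a dense open set of full measure. In any toric degeneration, $\psi_0$ identifies this set with the open orbit of $X_0$. So $X_0$ is the toric variety of $\Delta_\lambda$ for the standard lattice.

We choose $\ell$ of the non-constant entries as follows.

*Case (A).* After subtracting a scalar matrix, we have
$$\lambda_r>\lambda_{r+1}=\dots=\lambda_{r+e}=0>\lambda_{r+e+1},\qquad e\ge2.$$
Put $k=n-e+1$, $\ell=5$, $d=3$, and
$$(u_1,\dots,u_5)=\bigl(\lambda_r^{(k)},\lambda_r^{(k-1)},\lambda_r^{(k-2)},\lambda_{r+1}^{(k-1)},\lambda_{r+2}^{(k)}\bigr).$$
Since $\lambda^{(k)}_{r+1}\equiv0$, these entries satisfy
$$u_1\ge u_2\ge u_3\ge u_4\ge u_5,\qquad u_2\ge0\ge u_4.\tag{7.1}$$
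The affine toric variety of this cone is $\{z_1z_2=z_3z_4\}\times\mathbb C^2$.

*Case (B).* Let $2r$ be the rank of $\lambda$, so that $n\ge2r+3$. Put $\ell=3$, $d=2$, and
$$(u_1,u_2,u_3)=\bigl(\lambda_r^{(2r+2)},\lambda_r^{(2r+1)},\lambda_r^{(2r)}\bigr).$$
These entries satisfy
$$u_1\ge u_2\ge|u_3|.\tag{7.2}$$
The affine toric variety of this cone is $\{z_1z_2=z_3^2\}\times\mathbb C$.

Write $\Phi=(\Phi',\Phi'')$, where $\Phi''$ consists of the $\ell$ chosen entries and $\Phi'$ of the other $j=N-\ell$. Construct a point $u=(u',0)\in\Delta_\lambda$ row by row from the top. Each entry of $u'$ is taken nonzero and in the interior of the interval allowed by the row above. This is possible because that interval reduces to a point only for constant entries and for chosen ones. Near $u$, the polytope is the product of $\mathbb R^j$ with the cone (7.1) or (7.2).

The next lemma is a special case of the iterated bundle description in [CKO, CK, CL].

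**Lemma 7.1.** *Near $\Phi^{-1}(u)$, the map $\Phi'$ is smooth, and $\mathcal C=\{\Phi''=0\}$ is a submanifold of real codimension $\ell$. The fiber $\Phi^{-1}(u)$ is a closed submanifold of $\mathcal C$ of real dimension $N$.*

*Proof.* The entries of $\Phi'$ are simple eigenvalues near $\Phi^{-1}(u)$, so they are smooth.

For a Hermitian matrix $x$, let $v_\mu$ be the components, in the eigenspaces of $x^{(i)}$, of the column which is added to form $x^{(i+1)}$. Then
$$\frac{\det(z-x^{(i+1)})}{\det(z-x^{(i)})}=z-x_{i+1,i+1}-\sum_\mu\frac{|v_\mu|^2}{z-\mu}.$$
So prescribing the spectrum of $x^{(i+1)}$ amounts to prescribing the corner entry and the lengths $|v_\mu|$. Moreover $v_\mu\ne0$ exactly when the multiplicity of $\mu$ drops from $x^{(i)}$ to $x^{(i+1)}$.

In the orthogonal case, apply this to $\sqrt{-1}x$. The eigenvalues $\pm\mu$ impose the same condition. When a simple zero eigenvalue disappears, the sign of the Pfaffian selects one of the two possible vectors $v_0$.

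On $\mathcal C$ near $\Phi^{-1}(u)$, the multiplicities are constant and the lengths depend smoothly on $\Phi'$. Thus $\mathcal C$ is an iterated bundle of products of spheres over a neighborhood of $u'$. Each entry of $\Phi'$ contributes a circle. The only other contribution is $S^5\subset\ker x^{(k)}\cong\mathbb C^3$ in case (A), and $S^3\subset\ker x^{(2r+2)}\cong\mathbb R^4$ in case (B). So the fibers have dimension $j+\ell=N$. ∎

*Proof of Theorem 1.3.* Suppose that a direct toric degeneration of gradient type exists in case (A) or (B). Take $p\in\Phi_0^{-1}(u)$. We verify the three conditions of Proposition 6.1.

(a) The affine toric chart at $p$ is the product of $(\mathbb C^*)^j$ with the toric variety of (7.1) or (7.2). This gives (a).

(b) The torus $T^j$ generated by $\Phi_0'$ acts simply transitively on $\Phi_0^{-1}(u)$. The map $\psi_0$ intertwines the Hamiltonian flows of $\Phi'$ with this action on a dense set. By continuity, these flows define a smooth $T^j$-action near $\Phi^{-1}(u)$, for which $\psi_0$ is equivariant. The action on $\Phi^{-1}(u)$ is then free, and $L\cong\Phi^{-1}(u)/T^j$ is a closed manifold of dimension $\ell>d$.

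(c) We first show that, for $y\in X_0$ near the orbit $T^jp$,
$$\operatorname{dist}(y,T^jp)\le C\bigl(|\Phi_0'(y)-u'|+|\Phi_0''(y)|^{1/2}\bigr).\tag{7.3}$$
Let $y''$ be the monomial coordinates of the second factor of the chart. The function $u_1-u_5$ in case (A), or $u_1$ in case (B), generates a circle action with positive weights on $y''$. Its downward gradient flow contracts $y''$ to zero along a path of length $O(|y''|)$.

Along this path the function decreases to zero by the integral of the squared speed, which is at least $c|y''|^2$. Hence $|y''|\le C|\Phi''_0(y)|^{1/2}$. The map $\Phi_0'$ changes by $O(|y''|)$ along the path. On $\{y''=0\}$ it is a submersion whose fibers are the $T^j$-orbits. This proves (7.3).

Let $U$ be a neighborhood of a point $x\in L$. Take a smaller neighborhood $U'$ of $x$ and a neighborhood $J$ of $1\in T^j$ with $J\cdot U'\subset U$. Let $U_\rho\subset U'$ be the set of points within $\rho$ of $\Phi^{-1}(u)$ and within $\rho^2$ of $\mathcal C$. By Lemma 7.1,
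$$\operatorname{Vol}U_\rho\ge c\rho^{j+2\ell}.$$
Since $\Phi$ is Lipschitz, (7.3) shows that $\psi_0(U_\rho)$ lies within $C\rho$ of $T^jp$.

If $U'$ is small enough, then for each $x'\in U_\rho$ the set of $g\in J$ with $\psi_0(gx')\in B_{C'\rho}(p)$ has measure at least $c\rho^j$. The action preserves volume, so Fubini's theorem gives
$$\operatorname{Vol}\bigl(U\cap\psi_0^{-1}(B_{C'\rho}(p))\bigr)\ge c'\rho^{2j+2\ell}=c'\rho^{2N}.$$
The map $\psi_0$ is injective and volume-preserving on a set of full measure. Hence (c) holds, and we have a contradiction.

Case (A) occurs for every $n\ge4$, and case (B) for every $n\ge5$. For smaller $n$, the groups $K_k$ with $k<n-1$ are abelian, so $h_k=0$ for these $k$. Only the first stage of the degeneration in Section 4 is then nontrivial, and this stage is both direct and of gradient type. ∎

**Remark 7.2.** In [HK], the family lies in a projective space and its toric fiber need not be normal. This does not affect Theorem 1.3. In that setting we may rescale $\lambda$ to be the highest weight of $H^0(X,\mathcal O(1))$. The Hilbert polynomials of $X$ and of the normalization of $X_0$ both equal the Ehrhart polynomial of $\Delta_\lambda$. By flatness $X_0$ has the same Hilbert polynomial, so it is normal.
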